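\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}

\newcommand{\ov}{\overline}
\newcommand{\dd}{\partial}
\newcommand{\fk}{{\mathsf k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\bd}{\boldsymbol}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\hH}{\widehat H}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\hExt}{\widehat{\operatorname{Ext}}{}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Po}{\operatorname{P}}
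\newcommand{\Eo}{\operatorname{E}}
\newcommand{\To}{\operatorname{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{Theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}
\title[Cohomology over connected sums]{Cohomology of pairs of modules over\\ connected sums of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D07. Secondary 13D02, 13H10}

\begin{abstract}
Let $(R,\fm)$ be a connected sum of Artinian complete intersections, of embedding dimension greater than two. We prove that the generating series for the lengths, and for the minimal numbers of generators, of $\Tor_i^R(M,N)$ and $\Ext^i_R(M,N)$ are rational, with an explicit denominator independent of the finitely generated modules $M$ and $N$. This covers Artinian Gorenstein rings of arbitrary socle degree for which $\fm^2$ is generated by two elements. The case $\fm^3=0$ is a theorem of Menning and \c Sega. We also show that all four series can be irrational over a Golod ring, and over a compressed Gorenstein ring, contrary to expectations of Roos and of Menning and \c Sega.
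\end{abstract}

\maketitle

\section*{Introduction}

Consider finite modules $M$ and $N$ over a commutative Artinian local ring $(R,\fm,\fk)$. Writing $l(-)$ for length and $\nu(-)$ for the minimal number of generators, one attaches four power series to this pair:
\begin{align*}
\cT^R_{M,N}(t)&=\sum_{i\ge0} l\big(\Tor_i^R(M,N)\big)t^i, &
\cE_R^{M,N}(t)&=\sum_{i\ge0} l\big(\Ext^i_R(M,N)\big)t^i,\\
\To^R_{M,N}(t)&=\sum_{i\ge0} \nu\big(\Tor_i^R(M,N)\big)t^i, &
\Eo_R^{M,N}(t)&=\sum_{i\ge0} \nu\big(\Ext^i_R(M,N)\big)t^i.
\end{align*}
For $N=\fk$ each of them is the Poincar\'e series $\Po^R_M(t)$. We call a nonzero polynomial a \emph{denominator} of a series if their product lies in $\ZZ[t]$.

Common denominators for Poincar\'e series have been found over many rings. Examples are the compressed Gorenstein rings of socle degree different from $3$, by Rossi and \c Sega \cite{RS}, and the Gorenstein rings with $\nu(\fm^2)\le2$, by Gupta \cite{G}. For Poincar\'e series over connected sums, see \cite{AAM,GS}.

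Results for arbitrary pairs are scarce. Apart from the elementary case $\fm^2=0$, we know of two. Complete intersections were treated by Gulliksen \cite{Gu} and by Avramov and Buchweitz \cite{AB}. For Gorenstein rings with $\fm^3=0\ne\fm^2$ and $e=\nu(\fm)>2$, Menning and \c Sega \cite{MS} proved that $1-et+t^2$ is a denominator of the four series. Their rings are connected sums of complete intersections of embedding dimension at most $2$ and socle degree $2$. We remove both restrictions on the summands.

\begin{MainTheorem}
Let $R$ be a connected sum of $r\ge2$ Artinian complete intersections $(P_j,\fp_j)$. Set $c_j=\nu(\fp_j)$ and assume $e=c_1+\dots+c_r>2$. Let $q$ be the number of indices with $c_j\ge2$, and set
\[
c=\max\big(\{0\}\cup\{c_j\mid \fp_j^3\ne0\}\big),\qquad
d_R(t)=\sum_{j=1}^r(1-t)^{c_j}-(r-1)-(q-1)t^2 .
\]
For all finite $R$-modules $M$ and $N$, the polynomial $(1-t)^c(1+t)^{2c}\,d_R(t)$ is a denominator of $\cT^R_{M,N}(t)$, $\cE_R^{M,N}(t)$, $\To^R_{M,N}(t)$ and $\Eo_R^{M,N}(t)$.
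\end{MainTheorem}

If $\fm^3=0$, then $c=0$ and $d_R(t)=1-et+t^2$, so the statement is that of \cite{MS}. The theorem applies more generally to all Artinian Gorenstein rings with $\nu(\fm^2)\le2<e$, that is, to the stretched and almost stretched ones; see Corollary \ref{stretched}. For these rings $1-et+t^2$ alone need not be a denominator; see Remark \ref{needed}.

An expectation of Roos \cite{Ro}, recorded in \cite{MS}, is that $\cT^R_{M,N}(t)$ and $\cE_R^{M,N}(t)$ are rational whenever some complete intersection maps onto $R$ by a Golod homomorphism. Menning and \c Sega suggest the same for the other two series, and point to the rings of \cite{RS}. Our second result shows that these expectations fail.

\begin{Theorem}
Over every field there exist
\begin{enumerate}[\quad\rm(A)]
\item an Artinian Golod algebra of embedding dimension $2$, and
\item a compressed Gorenstein algebra of embedding dimension $3$ and socle degree $11$,
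\end{enumerate}
each having a pair of cyclic modules for which none of the four series is rational.
\end{Theorem}

In (A) one can take $R=\fk[x,y]/(x^4,x^3y,x^2y^3,y^4)$ and $M=N=R/\fm^2$. Both embedding dimensions are the least possible, since smaller ones force $R$ to be a complete intersection. An irrational series $\cT^R_{M,M}(t)$ already appears in \cite{Ro}. The point of the theorem is that its rings are Golod images of a regular ring and of a hypersurface, respectively.

The Main Theorem is proved by comparing $R$ with $\ov R=R/\soc R$, which is a fiber product. Section 2 contains a comparison formula for Artinian Gorenstein rings. The key step is Proposition \ref{key} in Section 3: if $R$ is as in the Main Theorem and $M$, $N$ are high syzygies, then $\Tor^R_i(M,N)\to\Tor_i^{\ov R}(M,N)$ is injective for $i\gg0$. The proof is completed in Section 4. The counterexamples are in Section 5, which can be read independently.

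\section{Preliminaries}

This section sets up a property of rings that implies rationality of $\cT_{M,N}(t)$. We check that complete intersections have it and that fiber products inherit it.

Local rings are commutative and Noetherian, with residue field $\fk$, and modules over them are finite. For a local ring $A$ we write $\fm_A$ for the maximal ideal, $Y(A)=\Ext_A(\fk,\fk)$ for the Yoneda algebra, and $\Omega_A^nM$ for the $n$th syzygy in a minimal free resolution of $M$. We often omit the variable $t$.

\begin{chunk}\label{normal}\textit{Normalized series.}
We set $p^A_M=\Po^A_M/\Po^A_\fk$ and, when $A$ is Artinian,
\[
\Delta^A_{M,N}=\cT^A_{M,N}-p^A_M\,p^A_N\Po^A_\fk .
\]
These series are additive on direct sums, $\Delta$ is symmetric, and
\begin{equation}\label{syz}
p^A_M=t\,p^A_{\Omega M}+\nu(M)/\Po^A_\fk,\qquad
\Delta^A_{M,N}-t\,\Delta^A_{\Omega M,N}+\nu(M)\,p^A_N\in\ZZ[t].
\end{equation}
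Put $a_0=b_0=1$. For $c\ge1$ put $a_c=(1+t)^{c-1}$ and $b_c=(1-t)^c(1+t)^{2c-1}$. We say that an Artinian local ring $A$ \emph{satisfies $(\mathrm D_c)$} if
\[
1/\Po^A_\fk,\quad a_c\,p^A_M,\quad b_c\,\Delta^A_{M,N}\quad\text{lie in $\ZZ[t]$ for all $M$ and $N$.}
\]
Note that $(\mathrm D_c)$ implies $(\mathrm D_{c+1})$, and that $a_c^2$ divides $b_c$. Once $1/\Po^A_\fk$ is known to be a polynomial, \eqref{syz} allows us to replace $M$ and $N$ by syzygies when checking $(\mathrm D_c)$. Since $p^A_\fk=1$ and $\Delta^A_{\fk,N}=0$, rings with $\fm_A^2=0$ satisfy $(\mathrm D_0)$.
\end{chunk}

\begin{chunk}\label{ci}\textit{Complete intersections.}
Let $P=Q/(\bd f)$, where $(Q,\fn)$ is regular of dimension $e$ and $\bd f\subseteq\fn^2$ is a regular sequence of length $c$. We use the following facts from \cite{Gu}, \cite{AS} and \cite[\S\S7, 9, 10]{Av}.

One has $\Po^P_\fk=(1+t)^e/(1-t^2)^c$. The algebra $Y(P)$ is the enveloping algebra of the homotopy Lie algebra $\pi(P)=\pi^1\oplus\pi^2$, whose components are naturally dual to $\fn/\fn^2$ and $(\bd f)/\fn(\bd f)$. There are operators $\bd\chi=\chi_1,\dots,\chi_c$ of degree $2$ that commute with Yoneda products and make every $\Ext_P(M,N)$ a finite $P[\bd\chi]$-module. The $\fk[\bd\chi]$-module $Y(P)$ is free.

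If $P$ is Artinian and $c\ge1$, then $P$ satisfies $(\mathrm D_c)$. Indeed, $\Po_\fk^P=(1-t)^{-c}$, and by Matlis duality $(1-t^2)^c$ is a denominator of every $\cT^P_{M,N}$. It remains to see that $\Po^P_M$ has a pole of order less than $c$ at $-1$. The series $L=\sum_n l(\Omega^nM)t^n$ satisfies $l(P)\,t\Po^P_M=(1+t)L-l(M)$. It is therefore rational, and its pole at $-1$ has order at most $c$ because its coefficients are $O(n^{c-1})$.
\end{chunk}

\begin{chunk}\label{golod}\textit{Small, large and Golod homomorphisms.}
A surjection $P\to A$ of local rings is \emph{small} if $Y(A)\to Y(P)$ is surjective, and \emph{large} if this map is injective. In the large case Levin \cite[Theorem 1.1]{Le} proves $\Po^P_M=\Po^A_M\Po^P_A$ for all $A$-modules $M$, whence $p^P_M=p^A_M$. The surjection is \emph{Golod} if
\[
\Po^P_\fk/\Po^A_\fk=1-t(\Po^P_A-1).
\]
Golod homomorphisms are small; see \cite[Theorem 2.1]{G}.

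If $P\to A$ is small, then $\Tor^P_n(A,\fk)\to\Tor^P_n(\fk,\fk)$ is zero for $n\ge1$, since its composition with the injection into $\Tor^A_n(\fk,\fk)$ factors through $\Tor_n^A(A,\fk)=0$. The sequence $0\to\fm_A\to A\to\fk\to0$ then gives $1-t(\Po^P_A-1)=\Po^P_\fk(1-t\,p^P_{\fm_A})$. As $1/\Po^A_\fk=1-t\,p^A_{\fm_A}$, we obtain a numerical form of a criterion of Levin:
\begin{equation}\label{crit}
P\to A\text{ is Golod}\iff P\to A\text{ is small and }p^P_{\fm_A}=p^A_{\fm_A}.
\end{equation}
\end{chunk}

The next observation is standard. A closely related formality criterion is used by Kobayashi and Mifune \cite{KM}.

\begin{lemma}\label{formal}
Let $C$ be a complex over a local ring $A$ with $H_n(C)=0$ for $n<0$. If $H_n(C)\to H_n(\fk\lotimes_AC)$ is injective for all $n\ge1$, then $C\simeq H(C)$ in the derived category of $A$.
\end{lemma}

\begin{proof}
Compose $C\to\fk\lotimes_AC\simeq H(\fk\lotimes_AC)$ with a $\fk$-linear projection onto $H_{\ge1}(C)$. Together with $C\to H_0(C)$, this gives a quasi-isomorphism.
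\end{proof}

\begin{lemma}\label{fiber}
Let $A=S_1\times_\fk\dots\times_\fk S_r$ be a fiber product of Artinian local rings $(S_j,\fs_j)$. If $X$ is an $S_j$-module and $N$ is an $A$-module, then
\[
p^A_X=p^{S_j}_X\quad\text{and}\quad\Delta^A_{X,N}=\Delta^{S_j}_{X,\,S_j\otimes_AN}.
\]
If every $S_j$ satisfies $(\mathrm D_c)$, then so does $A$.
\end{lemma}

\begin{proof}
Set $S=S_j$ and $N'=S\otimes_AN$. The inclusion $\fs_j\to S$ factors through $A$, so $\Tor^A_n(S,N)\to\Tor^A_n(\fk,N)$ is injective for $n\ge1$. By Lemma \ref{formal}, the $S$-complex $S\lotimes_AN$ is the direct sum of $N'$ and shifts of $\fk$. Hence
\[
\cT^A_{X,N}=\cT^S_{X,N'}+h_N\Po^S_X
\]
for a series $h_N$ independent of $X$. Taking $N=\fk$ gives $p_X^A=p_X^S$. Taking $X=\fk$ gives $\Po^A_N=\Po^S_{N'}+h_N\Po^S_\fk$. Subtracting $p_X^S$ times this equality from the displayed one yields the formula for $\Delta$.

As $\fm_A=\bigoplus\fs_j$, we recover the formula of Dress and Kr\"amer \cite{DK}:
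\begin{equation}\label{DK}
1/\Po^A_\fk=1-t\sum_jp^{S_j}_{\fs_j}=\sum_j1/\Po^{S_j}_\fk-(r-1).
\end{equation}
They also observed that a second syzygy over $A$ is a direct sum of modules over the rings $S_j$. Indeed, a minimal presentation $F_1\to F_0$ maps $\fs_jF_1$ to $\fs_jF_0$, and its kernel lies in $\bigoplus\fs_jF_1$. The last assertion now follows from \ref{normal}.
\end{proof}

\section{Admissible modules over Gorenstein rings}

We now compare cohomology over a Gorenstein ring with cohomology over its quotient by the socle. The comparison formula is Proposition \ref{compare}.

In this section $(R,\fm,\fk)$ is Artinian Gorenstein, with $e=\nu(\fm)\ge2$. We set $\ov R=R/\soc R$, $\ov\fm=\fm/\soc R$, $Y=Y(R)$ and $(-)^*=\Hom_R(-,R)$. The $\ov R$-modules are the $R$-modules without nonzero free summands. Levin and Avramov \cite{LA} prove that $R\to\ov R$ is Golod, that is,
\[
1/\Po^{\ov R}_\fk=1/\Po^R_\fk-t^2.\tag{LA}
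\]

\begin{chunk}\label{tate}\textit{Stable cohomology.}
We write $\hExt_R$ for Tate cohomology \cite{Buc}, with products given by composition. Set $\hH^n(M)=\hExt^n_R(\fk,M)$, so that $\hH(M)$ is a right $Y$-module.

Let $M$ be an $\ov R$-module. For $n\ge0$ one has $\hH^n(M)=\Ext_R^n(\fk,M)$ and $\hExt_R^n(M,\fk)=\Ext_R^n(M,\fk)$. Since $\Omega_R\ov R\cong\fk$, there are natural isomorphisms
\[
\hH^{-1}(M)\cong\hExt^0_R(\ov R,M)\cong M/\fm M .
\]
Tate duality states that composition gives perfect pairings
\begin{equation}\label{duality}
\hExt_R^{-n-1}(M,\fk)\times\hH^n(M)\to\hH^{-1}(\fk)\cong\fk .
\end{equation}
We will need the equalities
\begin{equation}\label{torsion}
\hH^{-1}(\fk)\,Y^1=\hH^{-1}(\fk)\,Y^2=\hH^{-2}(\fk)\,Y^2=0 .
\end{equation}
To see them, let $j\in\{1,2\}$. A nonzero product, in either order, of elements of $\hH^j(\fk)$ and $\hH^{-j}(\fk)$ is a unit. Syzygies and cosyzygies of $\fk$ are indecomposable, so such a product would force $\Omega^j_R\fk\cong\fk$, contradicting $\nu(\Omega_R^j\fk)\ge e$. Thus $\hH^{-2}(\fk)Y^2=0$ and $\hH^{-1}(\fk)Y^j\hH^{-j}(\fk)=0$. Now apply \eqref{duality}.
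\end{chunk}

\begin{chunk}\label{adm}\textit{Admissible modules.}
We call an $\ov R$-module $N$ \emph{admissible} if no nonzero element of $\Ext_R(N,\fk)$ is annihilated by both $Y^1$ and $Y^2$. Applying $(-)^*$ shows that this is equivalent to the same condition on the right $Y$-module $\Ext_R(\fk,N^*)$.

Fix an admissible module $N$. For each $\ov R$-module $M$ consider the natural maps
\[
\theta^n_M\colon\Ext^n_{\ov R}(M,N^*)\to\Ext^n_R(M,N^*).
\]
They are Matlis dual to the maps $\Tor_n^R(M,N)\to\Tor_n^{\ov R}(M,N)$. Classes in the image of $\theta_M$ are called \emph{liftable}. The map $\theta^0_M$ is bijective and $\theta^1_M$ is injective. Set
\[
C_{M,N}(t)=\sum_{n\ge0}l(\Coker\theta^n_M)\,t^n .
\]
Choose a minimal $\ov R$-free cover
\begin{equation}\label{cover}
0\to L\xrightarrow{\ \iota\ }F\xrightarrow{\ \pi\ }M\to0,
\end{equation}
and let $\dd$ denote its class in $\Ext^1(M,L)$ over either ring. Over $\ov R$, right multiplication by $\dd$ maps $\Ext^{n-1}(L,-)$ onto $\Ext^n(M,-)$ for $n\ge1$, and is bijective for $n\ge2$. So a class of positive degree is liftable if and only if it equals $g\dd$ for a liftable $g$.
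\end{chunk}

\begin{lemma}\label{lift}
In the setting of {\rm\ref{adm}}, the following hold for $n\ge1$.
\begin{enumerate}[\quad\rm(1)]
\item A class $f\in\Ext^n_R(M,N^*)$ is liftable if and only if $f\hH^{-j}(M)=0$ for $1\le j\le\min\{n,2\}$.
\item If $g\in\Ext_R^{n-1}(L,N^*)$ and $g\dd$ is liftable, then $g$ is liftable.
\item Every class in $\Ext_R^n(\fk,N^*)$ is liftable.
\end{enumerate}
\end{lemma}

\begin{proof}
The components of $\pi$ span $\hH^{-1}(M)$. Hence $f\hH^{-1}(M)=0$ if and only if $f\pi=0$, if and only if $f=g\dd$ for some $g$. This proves (1) for $n=1$, and (2) is trivial in that case.

Let $n\ge2$, and assume (1) in degree $n-1$ for all modules $M$. Since $\hH^{-1}(\pi)$ is bijective, we have
\[
\dd\,\hH^{-2}(M)=\hH^{-1}(L).
\]
If $f=g\dd$ with $g$ liftable, then $f\hH^{-1}(M)=0$ and $f\hH^{-2}(M)=g\hH^{-1}(L)=0$.

Conversely, suppose that $f$ annihilates $\hH^{-1}(M)$ and $\hH^{-2}(M)$, and let $g$ be any class with $f=g\dd$. We show that $g$ is liftable, which proves both (1) and (2). First, $g\hH^{-1}(L)=f\hH^{-2}(M)=0$. This suffices if $n=2$.

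Suppose $n\ge3$ and let $u\in\hH^{-2}(L)$. Then $guY^1\subseteq g\hH^{-1}(L)=0$. Since $\hH^{-2}(\ov R)\cong\hH^{-1}(\fk)$, we get $\iota uY^2=0$ from \eqref{torsion}. Thus $uY^2\subseteq\dd\hH^{-1}(M)$, and $guY^2\subseteq f\hH^{-1}(M)=0$. The class $gu$ lies in $\Ext_R^{n-3}(\fk,N^*)$, so it is zero by admissibility. By the induction hypothesis $g$ is liftable.

For (3), let $f\in\Ext^n_R(\fk,N^*)$. By \eqref{torsion}, both $Y^1$ and $Y^2$ annihilate $f\hH^{-1}(\fk)$, so this space is zero. It follows that both annihilate $f\hH^{-2}(\fk)$, which is therefore zero when $n\ge2$. Now use (1).
\end{proof}

\begin{proposition}\label{compare}
If $M$ and $N$ are admissible, then
\[
p^R_N=p^{\ov R}_N\quad\text{and}\quad \Delta^R_{M,N}=\Delta^{\ov R}_{M,N}+(1+t)\,C_{M,N}.
\]
\end{proposition}

\begin{proof}
At first let $M$ be any $\ov R$-module, and set $\rho^n_M=\Ext^n_R(\pi,N^*)$. For $n\ge1$ there is an exact sequence
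\begin{multline*}
\Ext_R^{n-1}(L,N^*)\xrightarrow{\cdot\dd}\Ext_R^n(M,N^*)\xrightarrow{\rho^n_M}\Ext^n_R(F,N^*)\\
\to\Ext^n_R(L,N^*)\xrightarrow{\cdot\dd}\Ext_R^{n+1}(M,N^*).
\end{multline*}
By Lemma \ref{lift}(2), the first map induces an injection $\Coker\theta_L^{n-1}\to\Coker\theta_M^n$, and the kernel of the last map lies in the image of $\theta^n_L$. Consequently,
\begin{align}
l(\Coker\theta^n_M)&=l(\Coker\theta^{n-1}_L)+l(\Ima\rho^n_M),\label{cok}\\
l(\Ker\theta^{n+1}_M)&=l(\Ker\theta^n_L)+l(\Coker\rho^n_M).\notag
\end{align}
The two rightmost terms add up to $l(\Ext_R^n(F,N^*))=\nu(M)\beta^R_{n-1}(N)$, where $\beta$ denotes Betti numbers. Induction on $n$ gives
\[
l(\Coker\theta^n_M)+l(\Ker\theta^{n+1}_M)=\sum_{i+j=n-1}\beta_i^{\ov R}(M)\beta^R_j(N).
\]
In terms of series, this yields
\[
\cT^{\ov R}_{M,N}=\cT^R_{M,N}+t^2\Po_M^{\ov R}\Po^R_N-(1+t)\,C_{M,N}.
\]
We have $C_{\fk,N}=0$ by Lemma \ref{lift}(3). Hence $\Po_N^{\ov R}=(1+t^2\Po_\fk^{\ov R})\Po^R_N$, which by (LA) means $p_N^{\ov R}=p^R_N$. If $M$ is admissible too, then (LA) gives $t^2\Po_M^{\ov R}\Po^R_N=p^R_Mp^R_N(\Po^{\ov R}_\fk-\Po^R_\fk)$, and the second formula follows.
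\end{proof}

\begin{proposition}\label{teter}
If $R$ is a complete intersection, then $\ov R$ satisfies $(\mathrm D_e)$.
\end{proposition}

\begin{proof}
Let $X$ be an $\ov R$-module and set $L_j=\Omega^j_{\ov R}X$. We first show that $L_j$ is admissible for $j\gg0$.

The module $\fk$ is admissible because $Y$ is free over $\fk[\bd\chi]$, so we may take $N=\fk$ in \eqref{cok}. Iteration gives
\[
\sum_{j=0}^{n-1}l(\Ima\rho_{L_j}^{n-j})=l(\Coker\theta^n_X)\le\beta^R_n(X).
\]
Let $F_j$ be the $\ov R$-free cover of $L_j$. The target $\Ext_R^{\ge1}(F_j,\fk)$ of $\rho^{\ge1}_{L_j}$ is a direct sum of shifts of $Y$. So if $\rho^{\ge1}_{L_j}\ne0$, its image contains a free $\fk[\bd\chi]$-module of rank one. The number of such $j$ is thus at most the value at $1$ of the polynomial $(1-t^2)^e\Po^R_X$.

Choose $j_0$ with $\rho^{\ge1}_{L_j}=0$ for $j\ge j_0$. For these $j$ we have exact sequences of $\fk[\bd\chi]$-modules
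\[
0\to\Ext_R^{\ge1}(F_j,\fk)\to\Ext_R(L_{j+1},\fk)\to\Ext_R(L_j,\fk),
\]
in which the last map has degree $1$. Let $Z_j\subseteq\Ext_R(L_j,\fk)$ be the submodule annihilated by $\bd\chi$. The sequences give injections $Z^n_{j+1}\to Z_j^{n+1}$. Since $Z_{j_0}$ has finite length, $Z_j=0$ for $j\gg0$. Each $\chi_i$ acts through an element of $Y^2$, so $L_j$ is then admissible.

By (LA) and \ref{normal}, it remains to check $(\mathrm D_e)$ on admissible modules $M$ and $N$. Lemma \ref{lift}(1) shows that the liftable classes of degree at least $2$ form an $R[\bd\chi]$-submodule of $\Ext_R(M,N^*)$. Hence $(1-t^2)^eC_{M,N}\in\ZZ[t]$. Since $R$ satisfies $(\mathrm D_e)$, Proposition \ref{compare} finishes the proof.
\end{proof}

We claim no novelty for the last lemma of this section, and include a proof for completeness.

\begin{lemma}\label{gen}
If $Y(R)$ is generated in degrees $1$ and $2$, then so is $Y(\ov R)$.
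\end{lemma}

\begin{proof}
Let $\sigma\in\Ext^1_R(\ov R,\fk)$ be the class of $0\to\fk\to R\to\ov R\to0$. Its restriction to $\ov\fm$ is the image of the class $\sigma'\in\Ext^1_{\ov R}(\ov\fm,\fk)$ of $0\to\fk\to\fm\to\ov\fm\to0$. Let $\omega\in Y^2(\ov R)$ be the class of $0\to\fk\to\fm\to\ov R\to\fk\to0$. The map $Y(\ov R)\to Y(R)$ is surjective, so it suffices to prove that for all $\ov R$-modules $M$ the kernel of $\theta\colon\Ext_{\ov R}(M,\fk)\to\Ext_R(M,\fk)$ lies in $Y(\ov R)\,\omega\Ext_{\ov R}(M,\fk)$.

We use induction on the degree; the kernel is zero in degrees $0$ and $1$. With the notation of \eqref{cover}, let $g\dd$ lie in the kernel, where $g\in\Ext^n_{\ov R}(L,\fk)$ and $n\ge1$. Then $\theta(g)$ extends to $F$. Thus $\theta(g)=\theta(\sum v_i\sigma'\iota_i)$, where $v_i\in Y(\ov R)$ and the maps $\iota_i\colon L\to\ov\fm$ are the components of $\iota$. The induction hypothesis applies to $g-\sum v_i\sigma'\iota_i$. Finally, $\sigma'\iota_i\dd=\omega\pi_i$, where $\pi_i\colon M\to\fk$ is induced by the $i$th projection $F\to\ov R$.
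\end{proof}

\section{Admissible modules over connected sums}

The goal of this section is Proposition \ref{key}, which controls the term $C_{M,N}$ over connected sums. Throughout the section, $R$ and the notation attached to it are as in the Main Theorem.

\begin{chunk}\label{sum}\textit{Connected sums.}
Let $(P_j,\fp_j,\fk)$ be Artinian Gorenstein rings with $\fp_j^2\ne0$, and let $s_j$ generate $\soc P_j$. Their \emph{connected sum}, introduced in \cite{AAM}, is the Gorenstein ring
\[
R=P_1\#\cdots\#P_r=(P_1\times_\fk\dots\times_\fk P_r)/(s_i-s_j\mid 1\le i,j\le r).
\]
Each $\fp_j$ maps isomorphically onto an ideal of $R$ containing $\soc R$. With $S_j=P_j/\soc P_j$ and $\fs_j=\fm_{S_j}$, one has $\ov R=S_1\times_\fk\dots\times_\fk S_r$.

In our setting the $P_j$ are complete intersections. If $c_j=1$, then $S_j$ is a hypersurface and $1/\Po^{S_j}_\fk=1-t$. Otherwise $1/\Po_\fk^{S_j}=(1-t)^{c_j}-t^2$ by (LA). Now \eqref{DK} and (LA) give
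\begin{equation}\label{dR}
1/\Po^R_\fk=d_R(t)\quad\text{and}\quad d_R(1)=2-r-q\ne0.
\end{equation}
The last inequality uses $e>2$.

By Moore \cite{Mo}, $Y(\ov R)$ is the coproduct of the algebras $Y(S_j)$. These are generated in degrees $1$ and $2$, by \ref{ci} and Lemma \ref{gen}. Hence the quotient $Y=Y(R)$ of $Y(\ov R)$ is generated in degrees $1$ and $2$.
\end{chunk}

When $\ov R$ is Golod, the next lemma follows from \cite[Theorem I]{G}.

\begin{lemma}\label{cover-ci}
There is a Golod homomorphism $P\to R$, where $P$ is a complete intersection of embedding dimension $e$ and positive codimension.
\end{lemma}

\begin{proof}
We may assume $c_1\ge2$. Indeed, if all $c_j$ equal $1$, then $r\ge3$, and we replace $P_1,P_2$ by $P_1\#P_2$. This ring is Gorenstein of embedding dimension $2$, hence a complete intersection.

Take a minimal Cohen presentation $Q\to P_1\times_\fk\dots\times_\fk P_r$. Choose a regular system of parameters of $Q$ consisting of blocks $\bd x_1,\dots,\bd x_r$, where $\bd x_j$ lifts minimal generators of $\fp_j$. Set
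\[
Q_j=Q/(\bd x_i\mid i\ne j)\quad\text{and}\quad\mathfrak b=\sum_{i\ne j}(\bd x_i)(\bd x_j).
\]
For each $j$ with $c_j\ge2$, lift to $(\bd x_j)^2$ a regular sequence generating $\Ker(Q_j\to P_j)$. Let $f_1,\dots,f_h$ be all the elements so obtained. They map to zero in $R$, and so does $\mathfrak b$.

After adding elements of $\mathfrak b$ to the $f_i$, we may assume that they form a regular sequence. To see this, suppose that $f_1,\dots,f_{m-1}$ is regular, and let $\mathfrak q$ be a minimal prime over it. If $\mathfrak q$ contains $(f_m)+\mathfrak b$, then for some $j$ it contains all $\bd x_i$ with $i\ne j$. At most $e-c_j$ of $f_1,\dots,f_m$ come from these blocks, and the others form a regular sequence in $Q_j$. So $\mathfrak q$ has height at least $m$, which is impossible. By prime avoidance, some element of $f_m+\mathfrak b$ lies in no such $\mathfrak q$.

Set $P=Q/(f_1,\dots,f_h)$ and $P_j'=P\otimes_QQ_j$. Thus $P_j'=P_j$ if $c_j\ge2$, and $P'_j=Q_j$ if $c_j=1$. In both cases $P'_j\to S_j$ is Golod. By \ref{ci} the map $\bigoplus_j\pi(P'_j)\to\pi(P)$ is bijective. Therefore each $P\to P'_j$ is large, and the images of the $Y(P_j')$ generate $Y(P)$. Since each $Y(S_j)\to Y(P_j')$ is surjective, $P\to\ov R$ is small, and hence so is $P\to R$.

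Using largeness, \eqref{crit} and Lemma \ref{fiber}, we get
\[
p^P_{\fs_j}=p^{P'_j}_{\fs_j}=p^{S_j}_{\fs_j}=p^{\ov R}_{\fs_j},
\quad\text{and hence}\quad p^P_{\ov\fm}=p^{\ov R}_{\ov\fm}.
\]
Formula (LA) can be rewritten as $p^{\ov R}_{\ov\fm}=p^R_\fm+t$. The same formula for $P_1$, together with largeness, gives $p^P_{\fs_1}=p^P_{\fp_1}+t$. In view of the exact sequence $0\to\soc R\to\fp_1\to\fs_1\to0$, this means that $\Tor^P(\soc R,\fk)\to\Tor^P(\fp_1,\fk)$ is zero. Then $\Tor^P(\soc R,\fk)\to\Tor^P(\fm,\fk)$ is zero as well, so $p^P_{\ov\fm}=p^P_\fm+t$. We conclude that $p^P_\fm=p^R_\fm$, and $P\to R$ is Golod by \eqref{crit}.
\end{proof}

\begin{lemma}\label{growth}
For each $R$-module $M$ there are constants $\gamma$ and $n_0$ such that every graded $Y$-submodule $V$ of $\Ext_R(M,\fk)$ satisfies
\[
\sum_{m\le n/2}\rank_\fk V^m\le\gamma\,(1+\rank_\fk V^n)\qquad\text{for all }n\ge n_0.
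\]
\end{lemma}

\begin{proof}
By duality we may work with right submodules $V$ of $\Ext_R(\fk,M^*)$. Let $P\to R$ be as in Lemma \ref{cover-ci}, let $h\ge1$ be the codimension of $P$, and set $w_j=\beta_j^P(R)$. Then
\[
1-t\sum_{j\ge1}w_jt^j=\frac{(1+t)^{e-h}\,d_R(t)}{(1-t)^h}.
\]
As $d_R(1)\ne0$, the numbers $w_j$ are eventually given by a polynomial in $j$ of degree exactly $h-1$.

Consider the exact triangle $C\to R\lotimes_P\fk\to\fk\to\Sigma C$ of $R$-complexes. Here $H_j(C)\cong\fk^{w_j}$ for $j\ge1$, and $H_j(C)=0$ otherwise. The triangle and the spectral sequence $\Tor^R_i(\fk,H_j(C))\Rightarrow H_{i+j}(\fk\lotimes_RC)$ give coefficientwise inequalities
\[
\Po^R_\fk\preccurlyeq\Po^P_\fk+t\Po^R_C\preccurlyeq\Po^P_\fk+t(\Po^P_R-1)\Po^R_\fk .
\]
The outer terms are equal because $P\to R$ is Golod. So the spectral sequence degenerates and its edge maps $H_j(C)\to H_j(\fk\lotimes_RC)$ are injective. Lemma \ref{formal} gives $C\simeq\bigoplus_{j\ge1}\Sigma^j\fk^{w_j}$. The triangle now yields exact sequences
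\[
\Ext_P^{n-1}(\fk,M^*)\to\bigoplus_{j\ge1}\Ext_R^{n-j-1}(\fk,M^*)^{w_j}\to\Ext^n_R(\fk,M^*).
\]
The second map is given by right multiplication by the components of $\fk\to\Sigma C$, which are elements of $Y$. It therefore sends $\bigoplus_j(V^{n-j-1})^{w_j}$ into $V^n$, and
\[
\sum_{j\ge1}w_j\rank_\fk V^{n-j-1}\le\rank_\fk V^n+l(M)\,\beta^P_{n-1}(\fk).
\]
We have $\beta_{n-1}^P(\fk)=O(n^{h-1})$. Also, there is an $\varepsilon>0$ such that $w_j\ge\varepsilon n^{h-1}$ whenever $n$ is large and $j\ge n/2-1$. Dividing by $\varepsilon n^{h-1}$ gives the assertion.
\end{proof}

The proof of part (2) below plays growth against a fixed Betti number in a complete resolution. This idea comes from the treatment of cyclic modules in \cite[\S2]{MS}.

\begin{proposition}\label{key}
The following hold.
\begin{enumerate}[\quad\rm(1)]
\item For every $R$-module $M$, the syzygy $\Omega^j_RM$ is admissible for $j\gg0$.
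\item If $M$ and $N$ are admissible, then $\Tor^R_n(M,N)\to\Tor_n^{\ov R}(M,N)$ is injective for $n\gg0$. Equivalently, $C_{M,N}$ is a polynomial.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $Z\subseteq\Ext_R(M,\fk)$ consist of the elements annihilated by $Y^1$ and $Y^2$. These two spaces generate $Y$, so every graded subspace $V$ of $Z$ is a submodule. If $V$ has finite rank, Lemma \ref{growth} with $n\gg0$ gives $\rank_\fk V\le\gamma$. Hence $Z$ has finite rank. Since $\Ext_R(\Omega_R^jM,\fk)$ is a shift of $\Ext_R^{\ge j}(M,\fk)$, the assertion follows.

(2) Take $\gamma$ and $n_0$ for $M$ as in Lemma \ref{growth}. Let $n\ge\max\{n_0,2\}$, and suppose that $f\in\Ext_R^n(M,N^*)$ is not liftable. By Lemma \ref{lift}(1), $fu\ne0$ for some $u\in\hH^{-j}(M)$ with $j\in\{1,2\}$. By \eqref{duality}, $wfu\ne0$ for some $w\in\hExt_R^{j-n-1}(N^*,\fk)$.

Thus $wf$ is a nonzero element of $\Ext_R^{j-1}(M,\fk)$. The submodule $V=Ywf$ satisfies
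\[
V^n=Y^{n-j+1}wf\subseteq\hExt^0_R(N^*,\fk)\,f,
\]
so $\rank_\fk V^n\le\nu(N^*)$. On the other hand, $V$ is nonzero in degree $0$ or $1$, and $M$ is admissible. Hence $V^m\oplus V^{m+1}\ne0$ for all $m\ge0$. Lemma \ref{growth} gives $\lfloor n/4\rfloor\le\gamma(1+\nu(N^*))$, which bounds $n$.
\end{proof}

\section{Proof of the main theorem}

We now assemble the preceding results. The Main Theorem is contained in the following statement, which uses the polynomial $b_c$ of \ref{normal}.

\begin{theorem}\label{main}
Let $R$ be as in the Main Theorem. For all $R$-modules $M$ and $N$ the following hold.
\begin{enumerate}[\quad\rm(1)]
\item $b_c\,d_R$ is a denominator of $\cT^R_{M,N}$ and of $\cE_R^{M,N}$.
\item $(1-t)^c(1+t)^{2c}d_R$ is a denominator of $\To^R_{M,N}$ and of $\Eo_R^{M,N}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Every $S_j$ satisfies $(\mathrm D_c)$. If $\fp_j^3=0$, this holds because $\fs_j^2=0$. Otherwise $c_j\le c$, and we apply \ref{ci} when $c_j=1$ and Proposition \ref{teter} when $c_j\ge2$. By Lemma \ref{fiber}, the ring $\ov R$ satisfies $(\mathrm D_c)$.

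For admissible $M$ and $N$, Propositions \ref{compare} and \ref{key}(2) give $p^R_M=p_M^{\ov R}$ and $\Delta^R_{M,N}-\Delta^{\ov R}_{M,N}\in\ZZ[t]$. By Proposition \ref{key}(1), \eqref{dR} and \ref{normal}, the ring $R$ satisfies $(\mathrm D_c)$. For arbitrary $M$ and $N$ we have
\[
\cT^R_{M,N}=\Delta^R_{M,N}+p^R_Mp^R_N/d_R\quad\text{and}\quad\cE_R^{M,N}=\cT^R_{M,N^*}.
\]
Since $a_c^2$ divides $b_c$, this proves (1).

(2) Suppose first that $c=0$. Then $\ov\fm^2=0$, so $\fm$ annihilates $\Tor_i^{\ov R}(-,-)$ for $i\ge1$. Passing to syzygies and using Proposition \ref{key}, we get $\fm\Tor_i^R(M,N)=0$ for $i\gg0$. By duality the same holds for $\Ext$, so (2) follows from (1).

Suppose now that $c\ge1$. Generators of $\fm$ define a map $N^e\to N$. Combine it with an embedding of $N^e$ into a free module $G$ to get an exact sequence
\[
0\to N^e\to N\oplus G\to N'\to0.
\]
For $i\ge1$ set $T_i=\Tor_i^R(M,N)$. The induced map $T_i^e\to T_i$ has image $\fm T_i$. Its cokernel has length $\nu(T_i)$, and its kernel has length $(e-1)l(T_i)+\nu(T_i)$. The same count applies to $\Ext^i_R(M,-)$, since $G$ is injective. The long exact sequences give, modulo $\ZZ[t]$,
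\[
(1+t)\To^R_{M,N}\equiv\cT^R_{M,N'}-(e-1)t\,\cT^R_{M,N},\qquad
(1+t)\Eo_R^{M,N}\equiv t\,\cE_R^{M,N'}-(e-1)\cE_R^{M,N}.
\]
As $(1+t)b_c=(1-t)^c(1+t)^{2c}$, part (2) again follows from (1).
\end{proof}

\begin{corollary}\label{stretched}
Let $(R,\fm)$ be an Artinian Gorenstein ring with $\nu(\fm^2)\le2<e=\nu(\fm)$. Set $c=0$ if $\fm^3=0$, and $c=\nu(\fm^2)$ otherwise. For all $R$-modules $M$ and $N$, each of the four series has denominator
\[
(1-t)^c(1+t)^{2c}(1-et+t^2).
\]
\end{corollary}

\begin{proof}
We use two known decomposition results. First, suppose that minimal generators of the maximal ideal of an Artinian Gorenstein ring split into two nonempty sets that annihilate each other. Then the ring is a connected sum of two Gorenstein rings whose embedding dimensions are the sizes of these sets; see \cite{ACLY} or \cite[Theorem 3.3]{G}. A nondegenerate symmetric bilinear form is an orthogonal sum of forms of rank at most $2$. Hence a Gorenstein ring $T$ with $\fm_T^3=0\ne\fm_T^2$ is a connected sum of one or more rings of the same kind, each of embedding dimension at most $2$.

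Second, if $\fm^3\ne0$, then $R=P_1\#T$ with $\nu(\fp_1)=\nu(\fm^2)$ and $\fm_T^3=0\ne\fm_T^2$, by \cite[Lemma 3.1, Theorem 3.4]{G}.

In all cases $R$ is a connected sum of at least two Gorenstein rings with $c_j\le2$. Such rings are complete intersections, and the formula for $d_R$ gives $1-et+t^2$. Now apply Theorem \ref{main}.
\end{proof}

\begin{remark}\label{needed}
A pole at $t=1$ does occur. Take
\[
R=\fk[x]/(x^5)\ \#\ \fk[y]/(y^3)\ \#\ \fk[z]/(z^3)\quad\text{and}\quad M=R/(x^2,y,z).
\]
The class $\xi\in Y^1$ of $0\to\fk\to M\to\fk\to0$ comes from $S_1=\fk[x]/(x^4)$, so $\xi^2=0$. By the Poincar\'e--Birkhoff--Witt theorem, $Y$ is free over $\fk[\xi]/(\xi^2)$ and has a nonzerodivisor of degree $2$. The module $\Ext_R(M,\fk)$ is therefore an extension of two shifts of $Y\xi\subseteq Y$, so $M$ is admissible. Over $S_1$ one has $p_M=1$ and $\Delta_{M,M}=1/(1-t)$. Lemma \ref{fiber} and Propositions \ref{compare} and \ref{key} give
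\[
\cT^R_{M,M}(t)\equiv\frac1{1-3t+t^2}+\frac1{1-t}\pmod{\ZZ[t]}.
\]
\end{remark}

\section{Irrational series over Golod and compressed rings}

In this section we prove the second theorem of the Introduction. The idea is to make the Tor modules depend on the endpoint of a walk on $\ZZ$, in one way when the endpoint is positive and in another way when it is negative. The field $\fk$ is arbitrary.

\begin{chunk}\label{examples}\textit{The examples.}
In both cases $R=Q/I$ for a standard graded polynomial ring $Q$.

(A) Let $Q=\fk[x,y]$, $I=(x^4,x^3y,x^2y^3,y^4)$ and $M=N=Q/(x,y)^2$. The ring $R$ has codimension $2$ and is not a complete intersection, so it is Golod \cite[Proposition 5.3.4]{Av}. Set $u=x$ and $v=y$.

(B) Let $Q=\fk[x,y,z]$. Let $I$ be generated by the submaximal Pfaffians of the alternating $7\times7$ matrix whose nonzero entries above the diagonal are
\begin{gather*}
a_{12}=x^2+xz,\qquad a_{23}=y^2+xy,\\
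a_{34}=a_{56}=x^2,\qquad a_{45}=a_{67}=y^2,\qquad a_{17}=a_{26}=a_{35}=z^2.
\end{gather*}
Up to sign, omitting the indices $7$, $2$ and $1$ gives the Pfaffians $x^5(x+z)$, $x^4z^2$ and $y^5(x+y)$. Omitting $4$ gives one congruent to $\pm z^6$ modulo $(x,y)$. Hence $R$ is Artinian. By Buchsbaum and Eisenbud \cite{BE} it is Gorenstein, with minimal resolution
\[
0\to Q(-14)\to Q(-8)^7\to Q(-6)^7\to Q.
\]
Its Hilbert function is $(1,3,6,10,15,21,21,15,10,6,3,1)$, so it is compressed of socle degree $11$. By \cite[Theorem 5.1]{RS}, it is a Golod image of a hypersurface. Set
\[
M=Q/(x^2,y^2,z^2),\quad N=Q/(x^2,y^2,z^2,yz),\quad u=xz,\quad v=xy.
\]

In both cases $N$ is a quotient ring of $R$, and $u,v$ are linearly independent elements of its socle. We regard $N$ as an algebra over the polynomial ring $C=\fk[u,v]$.
\end{chunk}

\begin{chunk}\label{linear}\textit{Linear complexes.}
A \emph{linear complex} is a complex $V\otimes_\fk C$ with differential $\xi\otimes u+\eta\otimes v$. It amounts to a graded module $V$ over the exterior Hopf algebra $\Lambda$ on $\xi$ and $\eta$, and this correspondence respects tensor products. Free $\Lambda$-modules correspond to sums of shifts of the Koszul complex $K$ on $u,v$.

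For $n\ge0$ let $X_n$ be the minimal resolution $C^n\to C^{n+1}$ of $(u,v)^n$, in degrees $1$ and $0$. Let $X_{-n}=\Hom_C(X_n,C)$, in degrees $0$ and $-1$. Up to shift, these complexes correspond to the cosyzygies and syzygies of $\fk$ over $\Lambda$, through the exact sequences
\[
0\to X_n\to K^{n+1}\to\Sigma X_{n+1}\to0\qquad(n\ge0)
\]
and their duals. Thus $X_n$ corresponds to $\Sigma^{-n}\Omega_\Lambda^{-n}\fk$ for every $n\in\ZZ$. Tensoring over $\fk$ with a $\Lambda$-module is exact and preserves free modules, so
\begin{equation}\label{tensor}
X_m\otimes_CX_n\cong X_{m+n}\oplus(\text{shifts of }K)\qquad\text{for all }m,n\in\ZZ.
\end{equation}
We write $\rho(X)=\sum_i\rank_C(X_{(i)})t^i$, where $X_{(i)}$ is the component of $X$ in degree $i$.
\end{chunk}

\begin{lemma}\label{model}
In the two cases of {\rm\ref{examples}}, set
\begin{align*}
&\mathrm{(A)}& \alpha&=1-t^2, & \Gamma&=C\oplus\Sigma X_2;\\
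&\mathrm{(B)}& \alpha&=1-4t^2-4t^3+t^5, & \Gamma&=\textstyle\bigoplus_i\Sigma^iC^{\binom3i}.
\end{align*}
Let $F$ be an $R$-free resolution of $M$. Then $F\otimes_RN$ is homotopy equivalent to $U\otimes_C\Gamma\otimes_CN$, where $U$ is a direct sum of shifts of $K$ and of the $X_n$, and $\rho(U)$ is rational. If $\mu_n(t)$ is the series whose $i$th coefficient is the multiplicity of $\Sigma^iX_n$ in $U$, then
\begin{equation}\label{walk}
\sum_{n\in\ZZ}\mu_n(t)\,\zeta^n=\frac1{\alpha-t^2\zeta-t^3\zeta^{-1}}\quad\text{in }\ZZ[\zeta^{\pm1}][[t]].
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ and $G$ be the minimal graded $Q$-free resolutions of $R$ and $M$. The complex $A$ has length at most $3$, so it is a graded DG algebra \cite{BE}. Set $W=\Sigma A_{\ge1}$.

We use the bar resolution of Iyengar \cite{Iy} and Burke \cite[Proposition 3.6, Theorem 3.13]{Bu}. There are $Q$-linear maps $m_n\colon W^{\otimes n}\otimes G\to G$ for $n\ge1$, of homological degree $-1$ and internal degree $0$, such that
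\[
F=R\otimes_Q\Big(\bigoplus_{n\ge0}W^{\otimes n}\Big)\otimes_QG
\]
is a free resolution of $M$. Its differential is the signed sum of the differentials of $W$ and $G$, the products of adjacent factors from $W$, and the maps $m_n$ applied to the last factors. (One can also obtain this from \cite{Iy} by applying the perturbation lemma to a contraction of a semifree resolution of $M$ over $A$ onto $G$.)

\emph{Case} (A). The module $A_1$ has a basis $e_1,\dots,e_4$ of degrees $4,4,5,4$. The module $A_2$ has a basis $f_1,f_2,f_3$ of degrees $5,6,6$, with
\[
\dd f_1=ye_1-xe_2,\qquad\dd f_2=y^2e_2-xe_3,\qquad\dd f_3=ye_3-x^2e_4.
\]
The modules $G_0,G_1,G_2$ are generated in degrees $0,2,3$. Comparing degrees shows that the product $A_1\otimes A_1\to A_2$ and the map $m_1$ have entries in $(x,y)^2$, and that $m_n=0$ for $n\ge2$. All these maps vanish over $N$. Moreover, $G\otimes_QN\cong\Gamma\otimes_CN$ and $W\otimes_QN\cong W'\otimes_CN$, where
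\[
W'=\Sigma^2X_1\oplus\Sigma^3X_{-1}\oplus\Sigma^2C.
\]
Take $U=\bigoplus_nW'^{\otimes n}$ and apply \eqref{tensor}.

\emph{Case} (B). By \cite{BE} there are bases $e_i$ of $A_1$, $f_i$ of $A_2$ and $g$ of $A_3$ with
\[
\dd f_j=\sum_ia_{ij}e_i\quad\text{and}\quad e_if_j=f_je_i=\delta_{ij}g.
\]
The products $e_ie_j$ have coefficients of degree $4$, and $\dd g$ has coefficients of degree $6$. The module $G_i$ is generated in degree $2i$, and $W_i$ in degrees at least $2i+2$, so $m_n$ has entries of degree at least $2n+2$. All these maps vanish over $N$, as does the differential of $G$.

Hence $F\otimes_RN\cong B\otimes_C\Gamma$, where $B$ is the complex of free $N$-modules whose basis consists of the words in the letters $e_i,f_i,g$. Its differential is a signed sum of contractions of a factor $e_if_i$ or $f_ie_i$ to $g$, and of substitutions
\[
f_1\mapsto-ue_2,\qquad f_2\mapsto ue_1-ve_3,\qquad f_3\mapsto ve_2 .
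\]
The words that contain $g$ or the factor $e_7f_7$ span a subcomplex $B'$. We claim that $B'$ is contractible. It is a bounded below complex of finite free modules, so it suffices to show that $B'\otimes_N\fk$ is exact.

For a word $w$, let $\widetilde w$ be obtained by replacing each $g$ with $e_7f_7$. Order words of equal length lexicographically, with $e_7$ as the largest letter. Contracting $e_7f_7$ preserves $\widetilde w$. Every other contraction increases $\widetilde w$ and preserves its length. Thus $B'\otimes_N\fk$ is a direct sum of finitely filtered complexes, with subquotients indexed by the words $\widetilde w$. If $\widetilde w$ contains $e_7f_7$ exactly $m\ge1$ times, its subquotient is a shift of a tensor product of $m$ copies of $\fk\xrightarrow{\cong}\fk$. This proves the claim.

It follows that $B\to B/B'$ is a homotopy equivalence. Set
\[
W'=\Sigma^2X_1\oplus\Sigma^3X_{-1}\oplus\Sigma^2C^4\oplus\Sigma^3C^4,
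\]
where the last two summands have bases $e_4,\dots,e_7$ and $f_4,\dots,f_7$. Then $B/B'\cong U\otimes_CN$, where $U$ is the direct summand of $\bigoplus_nW'^{\otimes n}$ spanned by the words avoiding $e_7f_7$. Treat the ten indecomposable summands of $W'$ as letters, with total weight $s=t^2\zeta+t^3\zeta^{-1}+4t^2+4t^3$. The factor $e_7f_7$ has weight $t^5$ and cannot overlap itself, so the words avoiding it have generating function $1/(1-s+t^5)$. Together with \eqref{tensor}, this gives \eqref{walk}. The same count gives $\rho(U)=1/(1-7t^2-7t^3+t^5)$.
\end{proof}

Set $\mathcal O=\QQ[t,t^{-1},(1+t)^{-1}]$. We call a sequence $(\psi_n)_{n\in\ZZ}$ in $\mathcal O$ \emph{broken} if there are distinct polynomials $q_+,q_-\in\mathcal O[n]$ such that $\psi_n=q_\pm(n)$ for $\pm n\gg0$, and the leading coefficient of $q_+-q_-$ is a unit of $\mathcal O$.

\begin{lemma}\label{irr}
If $(\psi_n)$ is broken and the $\mu_n$ are as in Lemma {\rm\ref{model}}, then the Laurent series $\Phi=\sum_n\mu_n\psi_n$ has degree $2$ over $\QQ(t)$.
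\end{lemma}

\begin{proof}
Let $\delta\in1+t\QQ[[t]]$ be the square root of $\alpha^2-4t^5$. It is not rational. In case (A) this is because $\alpha^2-4t^5$ has odd degree. In case (B), if $\delta$ were rational, it would be a polynomial, and $(\alpha-\delta)(\alpha+\delta)=4t^5$ would make $\alpha$ a sum of two monomials.

The roots of $t^3\zeta^2-\alpha\zeta+t^2$ are $\lambda=(\alpha-\delta)/2t^3$ and $\lambda'=(\alpha+\delta)/2t^3$. Both $\lambda$ and $1/\lambda'$ lie in $t\QQ[[t]]$. The factorization
\[
\alpha-t^2\zeta-t^3\zeta^{-1}=\tfrac12(\alpha+\delta)(1-\lambda\zeta)\big(1-(\lambda'\zeta)^{-1}\big)
\]
shows that $\mu_n=\lambda^n/\delta$ for $n\ge0$ and $\mu_n=\lambda'^n/\delta$ for $n<0$.

The series $\Psi_+=\sum_{n\ge0}\psi_n\zeta^n$ and $\Psi_-=\sum_{n<0}\psi_n\zeta^n$ represent rational functions in $\mathcal O[\zeta^{\pm1},(1-\zeta)^{-1}]$, and
\[
\Phi=\big(\Psi_+(\lambda)+\Psi_-(\lambda')\big)/\delta\in\QQ(t,\delta).
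\]
Suppose that $\Phi$ is rational. It is then fixed by the automorphism $\delta\mapsto-\delta$, which interchanges $\lambda$ and $\lambda'$. With $\Psi=\Psi_++\Psi_-$, this says
\begin{equation}\label{trace}
\Psi(\lambda)+\Psi(\lambda')=0.
\end{equation}
For a sequence given by a single polynomial on all of $\ZZ$, the rational function $\Psi$ is zero. In our case $\Psi$ therefore differs from $\sum_{n\ge0}(q_+-q_-)(n)\zeta^n$ by a Laurent polynomial. So $\Psi=h(t,\zeta)/(1-\zeta)^{d+1}$, where $d=\deg(q_+-q_-)$, $h\in\mathcal O[\zeta^{\pm1}]$, and $h(t,1)$ is a unit of $\mathcal O$.

In both cases $\alpha-t^2-t^3$ is positive at $0$ and negative at $1$, so it has a root $t_0\in(0,1)$. As $t\to t_0$, the two roots of $t^3\zeta^2-\alpha\zeta+t^2$ tend to $1$ and to $1/t_0\ne1$. Since $h(t_0,1)\ne0$, exactly one of the two terms in \eqref{trace} is unbounded. This is a contradiction.
\end{proof}

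\begin{theorem}\label{counter}
In both cases of {\rm\ref{examples}}, each of $\cT^R_{M,N}$, $\cE_R^{M,N}$, $\To^R_{M,N}$ and $\Eo_R^{M,N}$ has degree $2$ over $\QQ(t)$. In particular, none of them is rational.
\end{theorem}

\begin{proof}
Let $\varphi$ be $l$ or $\nu$. For a linear complex $X$ set
\[
\varphi(X)=\sum_i\varphi\big(H_i(X\otimes_CN)\big)t^i
\quad\text{and}\quad
\psi(X)=\varphi(X)-\frac{\varphi(K)}{\rho(K)}\,\rho(X).
\]
The invariant $\psi$ is additive, satisfies $\psi(\Sigma X)=t\psi(X)$, and vanishes on $K$. By Lemma \ref{model}, the series $\sum_i\varphi(\Tor_i^R(M,N))t^i$ differs by a rational function from
\[
\sum_{n\in\ZZ}\mu_n\,\psi(X_n\otimes_C\Gamma).
\]
Set $\psi_n=\psi(X_n)$. By \eqref{tensor}, $\psi(X_n\otimes_C\Gamma)$ equals $\psi_n+t\psi_{n+2}$ in case (A), and $(1+t)^3\psi_n$ in case (B). These sequences are broken if $(\psi_n)$ is. By Lemma \ref{irr}, the two Tor series are settled once we show that $(\psi_n)$ is broken.

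Since $u,v$ are linearly independent in $\soc N$, the differential of $X\otimes_CN=V\otimes_\fk N$ has kernel $(\Ker\xi\cap\Ker\eta)\oplus(V\otimes_\fk\fm N)$. Let $b(X)$ be the generating series for the lengths of the boundaries, so that $l(X)=l(N)\rho(X)-(1+t)b(X)$. For $n\ge1$ we obtain:
\[
\begin{array}{c|ccc}
X&\rho(X)&b(X)&\nu(X)\\ \hline
X_n& n+1+nt& n& n+1+\varepsilon nt\\
X_{-n}& n+1+nt^{-1}&(n+1)t^{-1}&\varepsilon(n+1)+nt^{-1}\\
K&(1+t)^2&2+t&1+\kappa t+\varepsilon t^2
\end{array}
\]
Here $\varepsilon=\nu(\fm N)$, and $\kappa$ is the minimal number of generators of $(\fm N\oplus\fm N)/\fk(v,-u)$. Thus $(\varepsilon,\kappa)$ is $(2,3)$ in case (A) and $(3,6)$ in case (B). The table gives
\[
(q_+-q_-)(n)=
\begin{cases}
(n+1)(1+t)/t&\text{for }\varphi=l,\\
(1+\varepsilon-\kappa)n+1-\varepsilon&\text{for }\varphi=\nu.
\end{cases}
\]
The second expression is $-1$ in case (A) and $-2n-2$ in case (B). So $(\psi_n)$ is always broken.

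For Ext, note that $\Hom_R(F,N)=\Hom_N(F\otimes_RN,N)$. We can therefore repeat the argument with
\[
\varphi'(X)=\sum_i\varphi\big(H^i\Hom_C(X,N)\big)t^i=\varphi\big(\Hom_C(X,C)\big)(t^{-1}).
\]
As $K$ is self-dual up to shift, the resulting sequence is $\psi'_n(t)=\psi_{-n}(t^{-1})$. It is broken because $t\mapsto t^{-1}$ is an automorphism of $\mathcal O$.
\end{proof}

\begin{remark}
The rings of the Main Theorem and those of Theorem \ref{counter} are all Golod images of complete intersections, so this property does not decide rationality for pairs of modules. The compressed algebra in \ref{examples}(B) is a special one. Our arguments leave open the case of generic Gorenstein algebras of socle degree at least $3$.
\end{remark}

\end{document}
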